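\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\proba}{\mathbb{P}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\SCW}{\operatorname{SCW}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Limit Coalitional Manipulability of IRV:\\A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We consider coalitional manipulation of Instant-Runoff Voting (IRV) under Impartial Culture, with a fixed number of candidates and a growing electorate.
De Panafieu, Durand and Perarnau [2026] proved that, with probability tending to~$1$, IRV is immune to manipulation exactly when there is a Super Condorcet Winner.
They deduced a Gaussian formula for the limit probability of manipulability, which is less than~$1$ for every number of candidates.
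Their proof dictates an elimination order with one group of voters and rebalances the scores with a second group.
We give a shorter proof in which no order is dictated and nothing is rebalanced: voters who rank the winner last simply move an opponent to the top of their ballots.
One expectation and one counting identity show that this succeeds.
The same expectation shows that Plurality with Runoff is manipulable with probability tending to~$1$ as soon as there are four candidates.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

An election is \emph{coalitionally manipulable} (CM) if some voters, by casting insincere ballots, can replace the winner with a candidate whom each of them likes better.
No reasonable rule with three or more candidates avoids this in all elections \citep{gibbard1973,satterthwaite1975}, so rules are compared by their \emph{CM rate}, the probability that it happens.
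The usual benchmark is \emph{Impartial Culture}, where the voters' rankings are independent and uniform.

In this model, \citet{kim1996} found that the CM rate of many classical rules tends to~$1$ as the electorate grows.
Instant-Runoff Voting (IRV) behaves differently: with three candidates, its limit CM rate is less than~$1$ \citep{lepelley1999}.
\citet{durand2025} explained the resilience of IRV through the \emph{Super Condorcet Winner} (SCW), a candidate who receives an above-average share of first places against every set of opponents.
If there is such a candidate, no coalition can manipulate IRV.

\citet{panafieu2026} then proved an asymptotic converse, for any number of candidates: profiles that have no SCW and are nevertheless immune to manipulation have vanishing probability.
This is their main theorem, and it determines the limit CM rate of IRV.
Its difficulty lies in constructing a manipulation.
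One knows a set $S$ in which the winner scores poorly, but nothing says that the count will ever reach~$S$.

\subsection{Contributions}

We give a simpler, self-contained proof of that theorem, for every number of candidates and every tie-breaking rule.

The original proof steers the count to~$S$.
A first group of manipulators eliminates the candidates outside $S$ in a prescribed order.
An arithmetic lemma, proved in an appendix, supplies balanced target scores in~$S$.
A second group transfers votes to meet these targets without disturbing the earlier rounds.
Finally, size estimates at a scale $n^\delta$, where $n$ is the number of voters and $1/2<\delta<1$, show that both groups can be recruited and kept disjoint.

Our proof needs none of these steps.
Set aside the voters who rank the winner $c$ last, and look at the lead of $c$ over an opponent $b$ among the other voters.
With $m$ candidates in all, the expected lead when a set $T$ of them remains is
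\[
  \frac{n}{m\,(|T|-1)},
\]
which \emph{decreases} as $T$ grows.
So if enough of the voters set aside put $b$ first to overtake $c$ in~$S$, then $b$ also overtakes $c$ in every larger set.
A count shows that there are enough such voters to do this for all the opponents in $S$ at once.
Then $c$ is the first member of $S$ to be eliminated, whatever happens to the other candidates.

The same expectation gives a short proof of the companion result of \citet{panafieu2026} on Plurality with Runoff.
We also include the derivation of the limit CM rate of IRV, so that the whole argument can be checked here.

\subsection{Related Work}

To our knowledge, the proof of \citet{panafieu2026} is the only earlier one for an arbitrary number of candidates.
We keep three of its ideas: recruiting manipulators who rank the winner last, the threshold that it calls a \emph{strong violation}, and discarding borderline scores by a bound on binomial point probabilities.
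Section~\ref{sec:limit} condenses its derivation of the Gaussian formula, which follows the classical treatment of Condorcet winners \citep{niemi1968}.
Lemma~\ref{lem:scw} is due to \citet{durand2025}.
What is new here is the monotonicity of the leads and the one-step manipulation built on it.

Counting the ballots needed for two opponents to overtake the winner appears in the analysis of the two-round system by \citet{durand2025}.
That paper and its sequel \citep{durand2026} concern the Perturbed Culture, in which one ranking is favored.

On the algorithmic side, manipulating IRV is NP-hard \citep{bartholdi1991}, but it is tractable for unweighted voters and a fixed number of candidates \citep{coleman2007}.
Our manipulation is \emph{destructive} in the sense of \citet{conitzer2007}, since its only aim is to make a given candidate lose.

\subsection{Limitations}

The theorems below are not new; our contribution is their proof.
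They place no bound on the size of the coalition, and we make use of this freedom: we recruit about $n/m$ voters, whereas the original construction for IRV changes only $\bigO(n^\delta)$ ballots.
Similarly, our argument for Plurality with Runoff does not choose the new winner, whereas the original one can.

\subsection{Roadmap}

Section~\ref{sec:framework} fixes the notation and estimates the leads.
Section~\ref{sec:pr} applies this estimate to Plurality with Runoff.
Section~\ref{sec:equivalence}, which relies only on Section~\ref{sec:framework}, proves the main theorem.
Section~\ref{sec:limit} deduces the limit CM rate of IRV, and Section~\ref{sec:future} lists two open questions.

\section{Framework}\label{sec:framework}

There are $n$ voters and a set $[m]=\{1,\ldots,m\}$ of $m\geq 2$ candidates.
A \emph{profile} gives each voter a strict ranking of the candidates.
For $c\in T\subseteq[m]$, the \emph{score} $n_{c\succeq T}$ is the number of voters whose favorite in $T$ is~$c$.
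The scores in $T$ add up to~$n$.

\emph{IRV} starts from $T=[m]$ and repeatedly deletes a candidate of lowest score in the current set~$T$; the last candidate left wins.
\emph{Plurality with Runoff} (PR) keeps two candidates of highest scores in $[m]$ and decides between them by majority.
Ties are broken by an arbitrary fixed rule, which plays no role in the proofs.

A rule is \emph{CM} in a profile if some voters can change their ballots so that the winner changes, and each of them sincerely prefers the new winner to the old one.
Otherwise it is \emph{immune}.
We write $n'_{c\succeq T}$ for the scores after such a change of ballots.
A candidate $c$ is an \emph{SCW} if
\[
  n_{c\succeq S}>\frac{n}{|S|}
  \qquad\text{for every } S\ni c \text{ with } |S|\geq 2 .
\]

Probabilities refer to Impartial Culture.
The number $m$ is fixed, constants in $\bigO(\cdot)$ may depend on it, and $\proba_{\infty,m}$ denotes the limit of a probability as $n\to\infty$.

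Let $L_c$ be the set of voters who sincerely rank $c$ last.
If $c$ is the sincere winner, any change of ballots within $L_c$ that makes $c$ lose is a coalitional manipulation.
For distinct candidates $b,c\in T$, define the \emph{lead} of $c$ over $b$ in $T$ by
\[
  \lambda_c(b,T)
  \;=\; n_{c\succeq T}-\#\{\text{voters outside $L_c$ whose favorite in $T$ is $b$}\}.
\]
The voters of $L_c$ give no point to $c$, so this is the difference between the scores of $c$ and $b$ among the voters outside~$L_c$.
Suppose that only voters of $L_c$ change their ballots, that they all keep $c$ last, and that $k$ of them put $b$ first.
The new ballots of $L_c$ then give nothing to $c$ and at least $k$ points to~$b$, so
\begin{equation}\label{eq:overtake}
  n'_{b\succeq T}-n'_{c\succeq T}\;\geq\; k-\lambda_c(b,T)
  \qquad\text{for every } T\supseteq\{b,c\}.
\end{equation}

\begin{lemma}\label{lem:leads}
Fix $\varepsilon>0$.
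With probability $1-\bigO(1/n)$, for all distinct $b,c$ and all $T\supseteq\{b,c\}$,
\[
  \left|\frac{\lambda_c(b,T)}{n}-\frac{1}{m(|T|-1)}\right|<\varepsilon
  \qquad\text{and}\qquad
  \left|\frac{|L_c|}{n}-\frac1m\right|<\varepsilon .
\]
\end{lemma}

\begin{proof}
A voter belongs to $L_c$ with probability $1/m$.
Given this, her favorite in $T$ is uniform in $T\setminus\{c\}$.
Her contribution to $\lambda_c(b,T)$ therefore has mean
\[
  \frac1{|T|}-\left(\frac1{|T|}-\frac1m\cdot\frac1{|T|-1}\right)=\frac1{m(|T|-1)} .
\]
Both $\lambda_c(b,T)$ and $|L_c|$ are sums of $n$ i.i.d.\ terms in $[-1,1]$.
Apply Chebyshev's inequality and a union bound over the finitely many triples $(b,c,T)$.
\end{proof}

Since the estimates hold for all $c$ simultaneously, we may apply them to the winner, although the winner depends on the profile.

\section{Plurality with Runoff}\label{sec:pr}

As a first use of the leads, we show that the voters who rank the PR winner last can keep that candidate out of the runoff.

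\begin{theorem}[\citealp{panafieu2026}]\label{thm:pr}
If $m\geq4$, then $\proba_{\infty,m}(\textnormal{PR is CM})=1$.
\end{theorem}

\begin{proof}
Let $c$ be the winner and let $a,b$ be two other candidates.
As $m\geq4$, we have $0<\frac{2}{m(m-1)}<\frac1m$.
By Lemma~\ref{lem:leads}, with probability tending to~$1$, the integers $\lambda_c(a,[m])+1$ and $\lambda_c(b,[m])+1$ are positive and their sum is at most $|L_c|$.
Let two disjoint groups of these sizes in $L_c$ move $a$ and $b$, respectively, to the top.
By~\eqref{eq:overtake}, both $a$ and $b$ finish the first round strictly ahead of~$c$, so $c$ loses.
\end{proof}

\section{Limit Equivalence Between an SCW and Immunity of IRV}\label{sec:equivalence}

We first recall why an SCW prevents manipulation, then construct a manipulation when the winner falls short of being one, and finally combine the two.

\subsection{Sufficiency of the SCW Condition}

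\begin{lemma}[\citealp{durand2025}]\label{lem:scw}
If $c$ is an SCW, then $c$ wins under IRV and IRV is immune.
\end{lemma}

\begin{proof}
The lowest score in a set $T$ is at most $n/|T|$, so $c$ is never eliminated under sincere voting.
Suppose that a manipulation elects $w\neq c$, and let $T$ be the set from which $c$ is eliminated.
Then $w\in T$.
Voters whose sincere favorite in $T$ is $c$ prefer $c$ to~$w$, so their ballots are unchanged.
Hence $n'_{c\succeq T}\geq n_{c\succeq T}>n/|T|$, a contradiction.
\end{proof}

\subsection{Manipulation Lemma}

A candidate cannot be eliminated while strictly ahead of~$c$.
To defeat $c$, it is thus enough to keep the other members of some set $S\ni c$ ahead of $c$ for as long as all of $S$ remains.
The next lemma is deterministic.
Its first hypothesis is the strong violation of \citet{panafieu2026}, and its second says that $S$ is the hardest of these sets in which to overtake~$c$.

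\begin{lemma}\label{lem:main}
Let $c$ be the IRV winner, let $S\ni c$ with $s=|S|\geq2$, and put $p=n_{c\succeq S}$.
Assume that $sp+s-1\leq n$ and that
\begin{equation}\label{eq:monotone}
  0\;\leq\;\lambda_c(b,T)\;\leq\;\lambda_c(b,S)
  \qquad\text{for all } b\in S\setminus\{c\} \text{ and all } T\supseteq S .
\end{equation}
Then IRV is CM.
\end{lemma}

\begin{proof}
For each $b\in S\setminus\{c\}$, let a separate group of $\lambda_c(b,S)+1$ voters of $L_c$ move $b$ to the top of their ballots.
Everyone else votes sincerely.

\textbf{There are enough voters.}
The group sizes are positive by~\eqref{eq:monotone}.
Of the $n-|L_c|$ voters outside $L_c$, exactly $p$ have $c$ as their favorite in~$S$, and each of the others has some $b\in S\setminus\{c\}$.
Therefore
\[
  \sum_{b\in S\setminus\{c\}}\bigl(\lambda_c(b,S)+1\bigr)
  =(s-1)(p+1)-\bigl(n-|L_c|-p\bigr)
  =|L_c|+(sp+s-1-n)
  \leq |L_c| .
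\]

\textbf{Candidate $c$ loses.}
By~\eqref{eq:overtake} and~\eqref{eq:monotone}, every $b\in S\setminus\{c\}$ now scores strictly more than $c$ in every $T\supseteq S$.
Since $s\geq2$, some member of $S$ is eliminated during the count, and the first one can only be~$c$.
All the manipulators rank $c$ last, so they prefer the new winner.
\end{proof}

\subsection{Limit Equivalence Theorem}

Condition~\eqref{eq:monotone} holds for the expected leads, with room to spare when $T\neq S$.
As for the other hypothesis, a score $p\leq n/s$ can fail it only if $p=\lfloor n/s\rfloor$, and any single value is unlikely.

\begin{theorem}[\citealp{panafieu2026}]\label{thm:main}
For every $m\geq2$ and every tie-breaking rule, the following holds under Impartial Culture with probability $1-\bigO(1/\sqrt n)$: IRV is immune to coalitional manipulation if and only if there is a Super Condorcet Winner.
\end{theorem}

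\begin{proof}
The numbers $\frac{1}{m(t-1)}$, for $2\leq t\leq m$, are positive and strictly decreasing in~$t$.
Lemma~\ref{lem:leads}, with $\varepsilon$ small enough, thus shows that with probability $1-\bigO(1/n)$, condition~\eqref{eq:monotone} holds for all pairs $(c,S)$ with $c\in S$ and $|S|\geq2$.

For each such pair, $n_{c\succeq S}$ is binomial with parameters $n$ and $1/|S|$, so by Stirling's formula it takes any given value with probability $\bigO(1/\sqrt n)$.
Hence, with probability $1-\bigO(1/\sqrt n)$, we also have $n_{c\succeq S}\neq\lfloor n/|S|\rfloor$ for all these pairs.

Consider a profile with both properties.
If it has an SCW, IRV is immune by Lemma~\ref{lem:scw}.
If not, the IRV winner $c$ has a score $p\leq n/s$ in some set $S\ni c$ of size $s\geq2$.
Since $p\neq\lfloor n/s\rfloor$, we get $s(p+1)\leq n$, and IRV is CM by Lemma~\ref{lem:main}.
\end{proof}

Lemma~\ref{lem:main} also implies the deterministic manipulation lemma of \citet[Lemma~2]{panafieu2026}.
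That lemma assumes a strong violation, that $n$ is large, and that each ranking is held by $n/m!$ voters up to an error less than $n^\delta$, for a fixed $\delta\in(0,1)$.
Every lead is then within $m!\,n^\delta=o(n)$ of its expectation, which gives~\eqref{eq:monotone}.

\section{Limit Probabilities}\label{sec:limit}

It remains to find the limit probability of an SCW.
We follow \citet{panafieu2026}, except that we read positivity directly from their orthant integral, so their auxiliary integral in dimension $m!-1$ is not needed.

\subsection{Limit Probability of an SCW}

Let $d=2^{m-1}-1$, and let $H$ be the $d\times d$ matrix indexed by the nonempty subsets of $[m-1]$ with entries
\[
  H_{A,B}=\frac1{|A\cup B|+1}-\frac1{(|A|+1)(|B|+1)} .
\]

\begin{theorem}[\citealp{panafieu2026}]\label{thm:gaussian}
For every $m\geq2$, the matrix $H$ is positive definite and
\[
  \proba_{\infty,m}(\exists\SCW)
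  =\frac{m}{\sqrt{(2\pi)^d\det H}}\int_{(0,\infty)^d}e^{-x^{\top}H^{-1}x/2}\,dx
  \;>\;0 .
\]
\end{theorem}

\begin{proof}
For a uniform ranking, let $Y_B$ be the indicator that candidate $m$ is above all of~$B$.
It has mean $1/(|B|+1)$, and $Y_AY_B=Y_{A\cup B}$, so the vector $Y=(Y_B)_B$ has covariance matrix~$H$.

Given $y\neq0$, choose an inclusion-minimal $B$ with $y_B\neq0$.
The sum $\sum_A y_AY_A$ equals $0$ when $m$ is ranked last, and it equals $y_B$ when the candidates below $m$ are exactly those of~$B$.
Its variance $y^{\top}Hy$ is therefore positive, and $H$ is positive definite.

Candidate $m$ is an SCW exactly when the sum of the $n$ voters' independent copies of $Y$ exceeds its mean in every coordinate.
By the multivariate central limit theorem, this sum, centered and divided by $\sqrt n$, converges in law to $\mathcal N(0,H)$.
This law has an everywhere positive density, so it gives measure zero to the boundary of $(0,\infty)^d$ and positive measure to $(0,\infty)^d$ itself.
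The probability that $m$ is an SCW converges to the latter measure.
Finally, there is at most one SCW by Lemma~\ref{lem:scw}, so symmetry gives the factor~$m$.
\end{proof}

\subsection{Limit CM Rate of IRV}

Theorems~\ref{thm:main} and~\ref{thm:gaussian} immediately give the limit CM rate.

\begin{corollary}[\citealp{panafieu2026}]\label{cor:rate}
For every $m\geq2$ and every tie-breaking rule,
\[
  \proba_{\infty,m}(\textnormal{IRV is CM})
  =1-\frac{m}{\sqrt{(2\pi)^d\det H}}\int_{(0,\infty)^d}e^{-x^{\top}H^{-1}x/2}\,dx
  \;<\;1 .
\]
\end{corollary}

As a check, take $m=3$.
The three correlations defined by $H$ are $1/3$, $1/\sqrt2$ and $1/\sqrt2$.
A centered Gaussian vector in dimension three with correlations $\rho_{ij}$ lies in the positive orthant with probability $\frac18+\frac1{4\pi}\sum_{i<j}\arcsin\rho_{ij}$.
The limit CM rate is thus
\[
  \frac14-\frac3{4\pi}\arcsin\frac13\approx0.1689 .
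\]
This agrees with the value $0.1688\pm0.0013$ in \citet[Table~1]{panafieu2026}, where estimates up to $m=14$ can be found.

\section{Future Work}\label{sec:future}

Lemma~\ref{lem:main} involves only the leads, whose expectations are at least $n/m^2$ and differ by at least $n/m^3$ between sets of different sizes.
It does not require each of the $m!$ rankings to occur.
It may therefore help to determine how fast $m$ can grow with $n$ while the equivalence of Theorem~\ref{thm:main} still holds with high probability.
A second question, raised by \citet{panafieu2026} after \citet{kim1996}, is whether IRV has the lowest limit CM rate among anonymous and neutral rules.
Our argument uses the elimination structure of IRV and does not address this question.

\end{document}
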